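\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Th}[Lem]{Theorem}
\newtheorem{Prop}[Lem]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Supp}{Supp}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\olg}{\bar{\gamma}}
\newcommand{\olp}{\bar{\phi}}

\begin{document}
\title[A short proof of layering]{A short proof of layering for an SOS interface above an attractive wall}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alexander, Dunlop and Miracle-Sol\'e found, for each $n$, a low temperature region in which a solid-on-solid interface above an attractive wall stays at level $n$, with an analytic free energy and a unique translation invariant Gibbs state. We give a short proof of their theorem that uses no cluster expansion. The levels are compared by the mean value theorem, and analyticity and uniqueness both follow from one first moment bound.
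\end{abstract}
\maketitle

\section{Introduction and results}

An interface above a wall is described by integer heights $\phi_x\ge0$, $x\in\ZZ^2$. In a finite set $\La$, with the heights outside $\La$ given by a boundary condition $\olp$, its energy is
\[
H_\La(\phi\mid\olp)=2J\sum_{\langle x,y\rangle\cap\La\ne\emptyset}|\phi_x-\phi_y|
-2(J-K)\sum_{x\in\La}\delta(\phi_x).
\]
Here $J>0$, the pairs $\langle x,y\rangle$ are the edges of $\ZZ^2$, and $\delta$ is the indicator function of $0$. Let $\Xi(\La,\olp)$ and $\mu_\La(\cdot\mid\olp)$ be the partition function and the Gibbs measure at inverse temperature $\beta$. The free energy and the density of contacts with the wall are
\[
\tau^{\scriptscriptstyle WB}=\mathrm{const}-\lim_{\La\to\infty}\frac{\ln\Xi(\La,0)}{\beta|\La|},
\qquad
\rho_0=\lim_{\La\to\infty}\mu_\La(\phi_x=0\mid0),
\]
the limits being taken along rectangles that exhaust $\ZZ^2$. We work with the parameters
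\[
t=e^{-4\beta J},\qquad u=2\beta(J-K),\qquad v=u+\ln(1-t^2).
\]

Chalker \cite{Ch} showed that wetting is complete ($\rho_0=0$) when $v<0$, and partial ($\rho_0>0$) when $u$ is large. The following theorem of Alexander, Dunlop and Miracle-Sol\'e \cite[Theorem 1.1]{ADM} describes the layers that appear in between. We write $f_x$ for the translate by $x$ of a function $f$ of the heights.

\begin{Th}\label{Th1}
For every integer $n\ge0$ and every $\epsilon>0$ there is $t_0(n,\epsilon)>0$ with the following property. In the region where $0<t<t_0(n,\epsilon)$ and
\begin{equation}\label{region}
\begin{aligned}
&(2+\epsilon)t^{n+3}<v<(2-\epsilon)t^{n+2} &&\text{if } n\ge1,\\
&(2+\epsilon)t^{3}<v,\quad u<\sqrt t &&\text{if } n=0,
\end{aligned}
\end{equation}
we have:
\begin{enumerate}
\item $\tau^{\scriptscriptstyle WB}$ is analytic in $(t,u)$.
\item There is a translation invariant Gibbs state $\mu_n$ such that $\mu_n(\phi_x\ne n)=O(t^2)$. It is unique in the sense that
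\begin{equation}\label{unique}
\lim_{\La\to\infty}\frac1{|\La|}\sum_{x\in\La}\mu_\La(f_x\mid\olp)=\mu_n(f)
\end{equation}
for all bounded local $f$ and all uniformly bounded boundary conditions $\olp$.
\item $\rho_0\ge t^{2n}(1-O(t^2))>0$.
\end{enumerate}
\end{Th}

\noindent{\bf Remarks:}
\begin{enumerate}
\item Property \eqref{unique} is the definition of uniqueness adopted in \cite[Remark 2]{ADM}. We also show that $\mu_n$ is the only translation invariant solution of the DLR equations with finite mean height.
\item As in \cite{ADM}, the threshold $t_0$ depends on $n$ and $\epsilon$, and nothing is asserted in the gaps between consecutive regions.
\item No result of \cite{ADM} or of later work on the model is assumed. We use Peierls' count of closed curves, the subadditive lemma, Montel's theorem and, in the last paragraph only, the FKG inequality.
\end{enumerate}

Layering was first established for the SOS model in a bulk field, by Dinaburg and Mazel \cite{DM}, Cesi and Martinelli \cite{CM}, and Lebowitz and Mazel \cite{LM}. The proof in \cite{ADM} follows \cite{DM} and needs two cluster expansions. The first gives the free energies of restricted ensembles, with remainders controlled through a detailed classification of clusters. The second treats contours made of nested large cylinders. Lacoin later identified the wetting line \cite{La1} and, again by cluster expansion, obtained all the layering transitions at a fixed low temperature \cite{La2}. In that respect his results go well beyond Theorem \ref{Th1}. They do not contain statement (1), since the free energy is shown there to be infinitely differentiable in $u$ rather than analytic.

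The proof given here keeps the restricted ensembles of \cite{DM,ADM} and dispenses with both expansions. It has three steps.

First, the restricted ensembles at different levels are written as one polymer gas with different activities. We compare them in each finite volume by the mean value theorem, without computing any free energy (Proposition \ref{Prop1}). The two competing terms, columns over one site and over two sites, are those found in \cite{ADM}. The resummation of the lowest layer that exhibits them is close to one in \cite[Section 3.1]{La1}.

Second, we deduce a Peierls bound (Lemmas \ref{stable} and \ref{moment}). The idea of paying for large external contours with the area left outside them is Zahradn\'\i k's \cite{Za}; see also \cite{BI}. Since the parameters are real, the pieces can be put back together by supermultiplicativity.

Third, we apply the Peierls bound to a model slightly biased against level $n$. A first moment estimate for the biased model excludes complex zeros for the original one (Lemma \ref{ratio}), and the same lemma gives uniqueness. The induction on ratios of partition functions goes back to Dobrushin \cite{Do}. Ott \cite{Ot} derived analyticity from probabilistic estimates by a different method, and Vanneuville \cite{Va} controlled cluster volumes in percolation by comparison with a nearby parameter. We do not know an earlier source for the first moment argument used here.

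\section{Cylinders}\label{CM}

We fix $n$ and $\epsilon$ and, until complex parameters appear in Section \ref{ProofTh}, we assume \eqref{region}. The constants in $O(\cdot)$ depend on $n$ only, and $t_0$ is reduced finitely many times without mention. In particular $0<v<u<\sqrt t$.

For a finite set $V\subset\ZZ^2$, let $\partial V$ be the set of edges with exactly one end in $V$, and let $V^+$ consist of $V$ and its neighbors. Let $\Omega(V,m)$ be the set of configurations equal to $m$ outside $V$, and put $\|\phi\|=\frac12\sum_{\langle x,y\rangle}|\phi_x-\phi_y|$. We introduce a reward $\eta\ge0$ for each site that is not at level $n$:
\[
w_V(\phi)=t^{\|\phi\|}\prod_{x\in V}e^{u\delta(\phi_x)+\eta\one\{\phi_x\ne n\}},
\qquad
\Xi_\eta(V,m)=\sum_{\phi\in\Omega(V,m)}w_V(\phi).
\]
Let $\PP_V$ be the probability on $\Omega(V,n)$ proportional to $w_V$. For $\eta=0$ we recover $\Xi(V,m)$ and $\mu_V(\cdot\mid n)$.

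The sums are finite. Indeed the differences $\phi_x-\phi_{x-(1,0)}$, $x\in V$, determine $\phi\in\Omega(V,m)$, so that
\begin{equation}\label{crude}
\sum_{\phi\in\Omega(V,m)}\lambda^{\|\phi\|}\le\Big(\sum_{j\in\ZZ}\lambda^{|j|/2}\Big)^{|V|},\qquad 0<\lambda<1.
\end{equation}
The triangle inequality $\|\phi+\phi'-n\|\le\|\phi\|+\|\phi'\|$ gives the familiar supermultiplicativity
\begin{equation}\label{super}
\Xi_\eta(V,n)\,\Xi_\eta(V',n)\le\Xi_\eta(V\cup V',n)\qquad\text{if }V\cap V'=\emptyset.
\end{equation}

Connectedness always refers to nearest neighbors. A finite set is \emph{full} if its complement is connected. A \emph{cylinder} $\ga$ consists of a nonempty connected full set $\olg$, its \emph{base}, and a sign $s(\ga)=\pm1$. Its perimeter is $|\ga|=|\partial\olg|$. The edges of $\partial\olg$ are dual to a simple closed curve. Hence at most $\ell3^\ell$ bases of perimeter $\ell$ contain a given site, and each has at most $\ell^2/16$ sites. It follows that
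\begin{equation}\label{count}
\sum_{\ga:\ \olg\ni x,\ |\ga|\ge2j}|\olg^+|\,(4\sqrt t)^{|\ga|}=O(t^j),\qquad 2\le j\le4n+4.
\end{equation}

Let $\phi\in\Omega(V,m)$. An \emph{island} of $\phi$ of sign $s=\pm1$ is a connected component $S$ of $\{x:s(\phi_x-m)>0\}$. Let $\hat S$ be the union of $S$ and the finite components of $S^c$. It is connected and full, and we call $(\hat S,s)$ a \emph{cylinder of $\phi$}. We need three geometric facts.
\begin{itemize}
\item[(a)] Every full set containing $S$ contains $\hat S$, because its complement lies in the infinite component of $S^c$.
\item[(b)] Every edge of $\partial\hat S$ has its inner end in $S$. In particular distinct islands have distinct bases.
\item[(c)] Any other island $S'$ lies in one component of $S^c$, so it is either inside $\hat S$ or disjoint from it. Moreover $\hat S$ and $\hat S'$ are nested or disjoint. Indeed, if they are not nested, then $S'\cap\hat S=S\cap\hat S'=\emptyset$ by (a), and the connected set $\hat S$ lies in the infinite component of $(S')^c$.
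\end{itemize}

\begin{Lem}\label{factor}
Let $V$ be full, let $\phi\in\Omega(V,m)$, and let $\Ga$ be a family of cylinders of $\phi$ with disjoint bases. Put $E=V\setminus\bigcup_{\ga\in\Ga}\olg$. Let $\phi^E\in\Omega(E,m)$ and $\phi^\ga\in\Omega(\olg,m+s(\ga))$ agree with $\phi$ on $E$ and on $\olg$ respectively. Then
\begin{align}
\|\phi\|&=\|\phi^E\|+\sum_{\ga\in\Ga}\big(\tfrac12|\ga|+\|\phi^\ga\|\big),\label{energy}\\
w_V(\phi)&=w_E(\phi^E)\prod_{\ga\in\Ga}t^{|\ga|/2}\,w_{\olg}(\phi^\ga).\label{weight}
\end{align}
The islands of $\phi^E$ are the islands of $\phi$ contained in $E$.
\end{Lem}

\begin{proof}
In \eqref{energy} only the edges $\langle x,y\rangle$ on the boundary of a base need attention. For such an edge, (b) shows that $m$ lies between $\phi_x$ and $\phi_y$, so that $|\phi_x-\phi_y|=|\phi_x-m|+|\phi_y-m|$. An end $x$ that lies in a base $\olg$ contributes $|\phi_x-m|=1+|\phi^\ga_x-\phi^\ga_y|$. An end $y$ that lies in no base contributes $|\phi_y-m|=|\phi^E_x-\phi^E_y|$. This proves \eqref{energy}. The bases lie in $V$ by (a), so \eqref{weight} follows. The last assertion follows from (c).
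\end{proof}

\section{Restricted ensembles}\label{RE}

An island is \emph{small} if it has at most $k=(2n+2)^2$ sites. The \emph{restricted ensemble} at level $m$ in a finite set $E$ consists of those $\phi\in\Omega(E,m)$ whose islands are all small. Let $Z(E,m)$ be its partition function, with $\eta=0$.

\begin{Prop}\label{Prop1}
Uniformly in the finite set $E$, in $0\le h\le n$ and in $m>h$,
\begin{equation}\label{compare}
\ln\frac{Z(E,h)}{Z(E,m)}
=t^{2h}\big[v-2t^{h+3}+O(tv+t^{h+4})\big]|E|+\tfrac12t^{3h+3}|\partial E|.
\end{equation}
\end{Prop}

For $h=n$, the lower bound on $v$ in \eqref{region} makes the bracket at least $\frac\epsilon2t^{n+3}$. For $h<n$ we have $v<(2-\epsilon)t^{h+3}$, so the bracket is at most $-\frac\epsilon2t^{h+3}$, and we take $m=n$. Thus level $n$ dominates all the others:
\begin{equation}\label{dominant}
Z(E,m)\le2^{|\partial E|}e^{-2a|E|}Z(E,n)\quad\text{for all }m\ne n,
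\qquad a=\tfrac\epsilon4t^{3n+3}.
\end{equation}
This is the only consequence of the proposition that we shall use.

\section{Proof of Proposition \ref{Prop1}}\label{ProofProp}

A \emph{profile} is a function $\om:\ZZ^2\to\{0,1,2,\dots\}$ whose support is connected and has between $1$ and $k$ sites. We have
\begin{equation}\label{layers}
\|\om\|=\sum_{j\ge1}\tfrac12\big|\partial\{\om\ge j\}\big|.
\end{equation}
For a nonempty finite set $B$, the integer $\frac12|\partial B|$ equals $2$ if $B$ is a single site, equals $3$ if $B$ is a \emph{domino} (two adjacent sites), and is at least $4$ otherwise. The number of dominoes contained in $B$ is $d(B)=2|B|-\frac12|\partial B|$. Since $\max\om\le\|\om\|$, there are $O(j^k)$ profiles with $\|\om\|=j$ whose support contains a given site $x$. Therefore
\begin{equation}\label{tail}
\sum_{\om:\ \Supp\om\ni x,\ \|\om\|\ge j}t^{\|\om\|}=O(t^j),\qquad 2\le j\le3n+4.
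\end{equation}

A \emph{polymer} is a pair $\alpha=(S,\pm)$, where $S\subset E$ is connected and $1\le|S|\le k$. Two polymers are \emph{compatible} if their sets are disjoint and, when their signs agree, not adjacent. A restricted configuration is specified by a compatible family of polymers (its islands) and by the profile $|\phi-m|$ on each of them. The energies of the profiles add up, because adjacent islands have opposite signs. Hence
\[
Z(E,m)=e^{u\delta(m)|E|}Q(z_m),\qquad Q(z)=\sum_{\{\alpha_i\}\text{ compatible}}\ \prod_iz(\alpha_i),
\]
with the activities
\begin{align*}
z_m(S,+)&=e^{-u\delta(m)|S|}\sum_{\Supp\om=S}t^{\|\om\|},\\
z_m(S,-)&=\sum_{\Supp\om=S,\ \om\le m}t^{\|\om\|}e^{u|\{\om=m\}|}.
\end{align*}

The polynomial $Q$ does not depend on $m$. For $z\ge0$, the derivative $\partial\ln Q/\partial z(\alpha)$ is the probability, in the polymer gas with activities $z$, that every polymer present is compatible with $\alpha$. Only $O(1)$ polymers $\alpha'$ are incompatible with $\alpha$, and each is present with probability at most $z(\alpha')$. On the segment from $z_h$ to $z_m$ all activities are $O(t^2)$, by \eqref{tail}. The mean value theorem now gives
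\begin{equation}\label{mvt}
\ln\frac{Z(E,h)}{Z(E,m)}=u\delta(h)|E|-\sum_\alpha\big(1+O(t^2)\big)\big(z_m(\alpha)-z_h(\alpha)\big).
\end{equation}

Suppose first that $h=0$. Then $z_m(S,+)-z_0(S,+)=O(ut^2)$ and $z_0(S,-)=0$. Up to an error $O(ut^2+t^4)$, the activity $z_m(S,-)$ equals $t^2$ for a site, $t^3$ for a domino, and $0$ otherwise. So \eqref{mvt} equals
\[
(u-t^2)|E|-t^3d(E)+O(ut^2+t^4)|E|.
\]
Since $u=t^2+v+O(t^4)$, this is \eqref{compare}.

Suppose now that $h\ge1$. Then $n\ge1$, so $v=O(t^3)$. Positive polymers do not contribute to \eqref{mvt}. For a profile $\om$, let $A_\om$ be the set on which it is maximal. If $j\ge1$, a profile with maximum $j$ or $j+1$ can be written in a unique way as $\om+\one_B$ with $\max\om=j$ and $B\subset A_\om$. It has the same support as $\om$, and $\|\om+\one_B\|=\|\om\|+\frac12|\partial B|$. This evaluates $z_{j+1}-z_j$, and summing over $h\le j<m$ we obtain
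\begin{equation}\label{telescope}
z_m(S,-)-z_h(S,-)=\sum_{\substack{\Supp\om=S\\ h\le\max\om<m}}t^{\|\om\|}G(A_\om),
\end{equation}
where
\[
G(A)=\sum_{B\subset A}t^{|\partial B|/2}e^{u|B|}-e^{u|A|}.
\]
For a single site we have exactly $G(A)=1+t^2e^u-e^u=1-e^v$. For any $A$ with $|A|\le k$,
\[
G(A)=(t^2-u)|A|+t^3d(A)+O(t^4)=t^3d(A)+O(v+t^4),
\]
which is $O(t^3)$. We insert \eqref{telescope} into the sum in \eqref{mvt} and separate four kinds of profiles, using \eqref{layers} and \eqref{tail}.
\begin{itemize}
\item[(i)] The columns $\om=h\one_{\{x\}}$ contribute $-vt^{2h}(1+O(t^2))|E|$.
\item[(ii)] The other profiles with $|A_\om|=1$ have $\|\om\|\ge2h+1$. They contribute $O(vt^{2h+1})|E|$.
\item[(iii)] The columns $\om=h\one_B$ over dominoes $B$ contribute
\[
t^{3h}\big(t^3+O(v+t^4)\big)d(E).
\]
\item[(iv)] The other profiles with $|A_\om|\ge2$ have $\|\om\|\ge3h+1$. They contribute $O(t^{3h+4})|E|$.
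\end{itemize}
As $vt^{3h}\le vt^{2h+1}$, this proves \eqref{compare}. \qed

\section{Proof of Theorem \ref{Th1}}\label{ProofTh}

We begin by removing the restriction to small islands.

\begin{Lem}\label{stable}
If $0\le\eta\le a$, then $\Xi_\eta(V,m)\le2^{|\partial V|}\,\Xi_\eta(V,n)$ for every full set $V$ and every $m\ge0$.
\end{Lem}

\begin{proof}
Call a cylinder \emph{large} if $|\olg|>k$. For any finite set $V$ put
\[
\Sigma(V)=\sum_\Ga e^{-a|E|}\prod_{\ga\in\Ga}(4\sqrt t)^{|\ga|},
\]
where $\Ga$ runs over the families of large cylinders with disjoint bases contained in $V$, and $E$ is the part of $V$ that they leave uncovered. A large cylinder has $|\ga|>8n+8$, so \eqref{count} gives
\[
\sum_{\ga\text{ large}:\ \olg\ni x}(4\sqrt t)^{|\ga|}=O(t^{4n+4})\le1-e^{-a}.
\]
Since $\Sigma(\emptyset)=1$ and, for $x\in V$,
\[
\Sigma(V)=e^{-a}\,\Sigma(V\setminus\{x\})+\sum_{\ga\text{ large}:\ x\in\olg\subset V}(4\sqrt t)^{|\ga|}\,\Sigma(V\setminus\olg),
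\]
induction on $|V|$ shows that $\Sigma(V)\le1$.

Let $\Xi^j_\eta(V,m)$ be the part of $\Xi_\eta(V,m)$ that comes from configurations with $\|\phi\|<j$. It suffices to prove, by induction on $j$, that $\Xi^j_\eta(V,m)\le2^{|\partial V|}\Xi_\eta(V,n)$ for all full $V$ and all $m$. This is trivial if $j=0$ or $m=n$.

Let $m\ne n$ and let $\phi\in\Omega(V,m)$ satisfy $\|\phi\|<j+1$. Among the cylinders of the islands of $\phi$ that are not small, let $\Ga$ consist of those with maximal base. They are large, and their bases are disjoint by (c). By Lemma \ref{factor}, $\phi^E$ belongs to the restricted ensemble and $\|\phi^\ga\|<j$ for each $\ga\in\Ga$. By \eqref{dominant}, the total weight of the possible $\phi^E$ is at most
\[
e^{\eta|E|}Z(E,m)\le2^{|\partial E|}e^{-a|E|}\,\Xi_\eta(E,n).
\]
From \eqref{weight} and the induction hypothesis we get
\begin{align*}
\Xi^{j+1}_\eta(V,m)
&\le\sum_\Ga2^{|\partial E|}e^{-a|E|}\,\Xi_\eta(E,n)\prod_{\ga\in\Ga}(2\sqrt t)^{|\ga|}\,\Xi_\eta(\olg,n)\\
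&\le2^{|\partial V|}\,\Xi_\eta(V,n)\,\Sigma(V).
\end{align*}
The last step uses \eqref{super} and $|\partial E|\le|\partial V|+\sum_{\ga\in\Ga}|\ga|$.
\end{proof}

For a configuration equal to $n$ outside a finite set, put
\[
N(\phi)=|\{x:\phi_x\ne n\}|+2\|\phi\|.
\]
Given a set $B$, let $S_B$ be the union of the components of $\{\phi\ne n\}$ that meet $B$. Let $\sigma_B$ be the configuration equal to $\phi$ on $S_B$ and to $n$ elsewhere. When $B=\{x\}$ we write $S_x$ and $\sigma_x$.

\begin{Lem}\label{moment}
Let $0\le\eta\le a$, let $V,V'$ be full, and let $\phi,\phi'$ be independent with laws $\PP_V,\PP_{V'}$. Let $T_x$ be the component of $x$ in $\{\phi\ne n\}\cup\{\phi'\ne n\}$, taken to be empty if $x$ is not in this set. Then
\[
\EE|T_x|=O(t^2)\qquad\text{and}\qquad\EE N(\sigma_x)=O(t^2).
\]
\end{Lem}

\begin{proof}
Let $\Ga$ be a family of cylinders with disjoint bases. By \eqref{weight}, Lemma \ref{stable} and \eqref{super},
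\begin{equation}\label{peierls}
\PP_V(\text{every }\ga\in\Ga\text{ is a cylinder of }\phi)\le\prod_{\ga\in\Ga}(2\sqrt t)^{|\ga|}.
\end{equation}
Call a cylinder of $\phi$ \emph{external} if its base is maximal. These bases are disjoint and cover $\{\phi\ne n\}$. If $y\in T_x$, there is therefore a chain of distinct cylinders $\ga_1,\dots,\ga_r$, each external for $\phi$ or for $\phi'$, with $x\in\olg_1$, $y\in\olg_r$ and $\olg_{i+1}\cap\olg_i^+\ne\emptyset$. Label each $\ga_i$ by a configuration for which it is external. Cylinders with the same label have disjoint bases, so by \eqref{peierls} and independence a given labelled chain occurs with probability at most $\prod_i(2\sqrt t)^{|\ga_i|}$. It accounts for at most $|\olg_r|$ sites $y$. Summing successively over $\ga_r,\dots,\ga_1$ and their labels, and using \eqref{count}, we find
\[
\EE|T_x|\le\sum_{r\ge1}q^r,\qquad q=2\sum_{\ga:\ \olg\ni0}|\olg^+|\,(2\sqrt t)^{|\ga|}=O(t^2).
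\]

Given $S_x=S$, the law of $\sigma_x$ is proportional to $t^{\|\sigma\|}\prod_{y\in S}e^{u\delta(\sigma(y))}$ on the configurations $\sigma$ that differ from $n$ exactly on $S$. The configuration $n+\one_S$ alone has weight at least $t^{2|S|}$. Hence \eqref{crude}, with $\lambda=\sqrt t$, yields
\[
\EE\big(t^{-\|\sigma_x\|/2}\bigm| S_x=S\big)\le t^{-2|S|}\Big(e^u\sum_{j\in\ZZ}t^{|j|/4}\Big)^{|S|}\le t^{-3|S|}.
\]
By Jensen's inequality $\EE(\|\sigma_x\|\mid S_x)\le6|S_x|$. Since $S_x\subset T_x$, we conclude that $\EE N(\sigma_x)\le13\,\EE|T_x|$.
\end{proof}

From now on $t_0$ is so small that both expectations in Lemma \ref{moment} are at most $1/8$.

We turn to complex parameters. Fix a point $(t_*,u_*)$ of the region of Theorem \ref{Th1}. The region is open, so we can choose $0<\eta\le1$ such that $(t_*e^{2\eta},u_*)$ is still in it and $\eta\le\frac\epsilon4t_*^{3n+3}$. Let $\tilde\PP_V$ be the measure $\PP_V$ with parameters $(t_*e^{2\eta},u_*,\eta)$. Lemma \ref{moment} applies to it. Let $(t,u)$ range over the complex neighborhood
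\[
\mathcal U=\big\{(t_*e^{2\zeta_1},u_*+\zeta_2):\ |\zeta_1|,|\zeta_2|<\eta/2\big\}.
\]
We normalize the weights so that $\phi\equiv n$ has weight $1$:
\[
p_{t,u}(\phi)=t^{\|\phi\|}\prod_xe^{u(\delta(\phi_x)-\delta(n))},\qquad
\tilde p(\phi)=e^{\eta N(\phi)}p_{t_*,u_*}(\phi).
\]
Then
\begin{equation}\label{tilt}
p_{t,u}(\phi)=\tilde p(\phi)\,e^{-\eta N(\phi)+\xi(\phi)},\qquad|\xi(\phi)|\le\tfrac\eta2N(\phi),
\end{equation}
and $\xi=0$ at $(t_*,u_*)$. Let $Y_V$ and $\tilde Y_V$ be the sums of $p_{t,u}$ and $\tilde p$ over $\Omega(V,n)$. Thus $\tilde\PP_V=\tilde p/\tilde Y_V$, and $Y_V=e^{-u\delta(n)|V|}\Xi(V,n)$ at real points. Since $|p_{t,u}|\le\tilde p$, the ratio
\[
R_V=Y_V/\tilde Y_V
\]
is holomorphic in $\mathcal U$.

A \emph{boundary site} of a full set $V$ is a site of $V$ adjacent to $V^c$. Deleting it leaves a full set. Let $B$ be a set of boundary sites of $V$, and for $\phi\in\Omega(V,n)$ put $D=B\cup(S_B^+\cap V)$. This set is determined by $\sigma_B$, and
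\begin{equation}\label{size}
|D\setminus B|\le|S_B|+|\partial S_B|\le N(\sigma_B).
\end{equation}
As $V^c\cup D$ is connected, one can pass from $V$ to $V\setminus D$ by deleting one boundary site at a time, beginning with the sites of $B$.

The configurations with a given value $\sigma$ of $\sigma_B$ are exactly the $\sigma+\phi'-n$ with $\phi'\in\Omega(V\setminus D,n)$, and the weights of $\sigma$ and $\phi'$ multiply. Their total weight is therefore $p_{t,u}(\sigma)Y_{V\setminus D}$, and likewise for $\tilde p$. With \eqref{tilt} this gives
\begin{equation}\label{explore}
\frac1{\tilde Y_V}\sum_{\phi:\ \sigma_B=\sigma}p_{t,u}(\phi)
=\tilde\PP_V(\sigma_B=\sigma)\,e^{-\eta N(\sigma)+\xi(\sigma)}R_{V\setminus D}.
\end{equation}

\begin{Lem}\label{ratio}
If $V$ is full, then $R_V$ does not vanish in $\mathcal U$. For every boundary site $x$ of $V$,
\[
\Big|\frac{R_V}{R_{V\setminus\{x\}}}-1\Big|\le\frac\eta4,
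\qquad\text{and hence}\qquad
\Big|\ln\frac{R_V}{R_{V\setminus\{x\}}}\Big|\le\frac\eta2,
\]
where $\ln$ is the principal branch.
\end{Lem}

\begin{proof}
We have $R_\emptyset=1$. Assume the lemma for all full sets smaller than $V$, and take $B=\{x\}$. Deleting the sites of $D\setminus\{x\}$ one at a time and using \eqref{size}, we can write
\[
R_{V\setminus D}=e^{\xi'}R_{V\setminus\{x\}},\qquad|\xi'|\le\tfrac\eta2N(\sigma_x).
\]
Summing \eqref{explore} over $\sigma$ we obtain
\[
\frac{R_V}{R_{V\setminus\{x\}}}=\tilde\EE_V\,e^{X},\qquad X=-\eta N(\sigma_x)+\xi(\sigma_x)+\xi'.
\]
The first term of $X$ outweighs the other two, so $\operatorname{Re}X\le0$. Consequently $|e^X-1|\le|X|\le2\eta N(\sigma_x)$, and the expectation of the right side is at most $\eta/4$.
\end{proof}

\begin{proof}[Proof of (1)]
Let $\La$ be a rectangle. Deleting its sites one at a time and adding the logarithms of Lemma \ref{ratio}, we obtain a holomorphic branch of $|\La|^{-1}\ln R_\La$ on $\mathcal U$. It is bounded by $\eta/2$ and is real at real points. At those points $|\La|^{-1}\ln\Xi(\La,n)$ and $|\La|^{-1}\ln\tilde Y_\La$ have finite limits, by \eqref{crude}, \eqref{super} and the subadditive lemma. By Montel's theorem a subsequence of $|\La|^{-1}\ln R_\La$ converges to a holomorphic function on $\mathcal U$. So $\lim|\La|^{-1}\ln\Xi(\La,n)$ is analytic near $(t_*,u_*)$.

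Replacing the boundary condition $n$ by $\olp$ changes $\beta H_\La$ by at most
\begin{equation}\label{bc}
b(\La,\olp)=\tfrac12\ln(1/t)\sum_{\langle x,y\rangle:\ x\in\La,\ y\notin\La}|\olp_y-n|.
\end{equation}
The limit is therefore the same for $\olp=0$. Since $\beta=\ln(1/t)/(4J)$ is analytic and positive, (1) follows.
\end{proof}

\begin{proof}[Proof of (2)]
We now take $(t,u)=(t_*,u_*)$. Let $f$ depend only on the heights in a finite set $F$, with $|f|\le1$.

To construct $\mu_n$ we use van den Berg's exchange argument \cite{Be}. Let $V,V'$ be full sets containing all sites within lattice distance $r$ of $F$. Let $\phi,\phi'$ be independent with laws $\mu_V(\cdot\mid n)$ and $\mu_{V'}(\cdot\mid n)$, and let $T$ be the union of the components of $\{\phi\ne\phi'\}$ that meet $F$. Lemma \ref{moment}, applied without the reward, gives $\EE|T|\le|F|/8$. If $|T|\le r$, then $T\subset V\cap V'$. Exchanging $\phi$ and $\phi'$ on $T$ is an involution of the event $\{|T|\le r\}$. It preserves the joint law, because $\phi=\phi'$ on $T^+\setminus T$, and it exchanges $f(\phi)$ and $f(\phi')$. Hence
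\begin{equation}\label{cauchy}
|\mu_V(f\mid n)-\mu_{V'}(f\mid n)|\le2\,\PP(|T|>r)\le|F|/r.
\end{equation}
The marginals of $\mu_V(\cdot\mid n)$ on finite sets thus converge in total variation, to the same limit along all sequences of full sets that exhaust $\ZZ^2$. The limit $\mu_n$ is a translation invariant Gibbs state, and \eqref{cauchy} remains true with $\mu_n$ in place of $\mu_{V'}(\cdot\mid n)$. Since $|\phi_x-n|\le N(\sigma_x)$, Lemma \ref{moment} and Fatou's lemma give
\[
\mu_n(\phi_x\ne n)\le\mu_n(|\phi_x-n|)=O(t^2).
\]

For uniqueness, let $B$ be the set of all boundary sites of a rectangle $\La$. By \eqref{size} we have $N(\sigma_B)\ge|D|-|\partial\La|$, and by Lemma \ref{ratio} we have $R_{\La\setminus D}\le e^{\eta|D|/2}R_\La$. Dividing \eqref{explore} by $R_\La$ gives
\[
\mu_\La(\sigma_B=\sigma\mid n)\le\tilde\PP_\La(\sigma_B=\sigma)\,e^{\eta|\partial\La|-\eta|D|/2},
\]
so that $\mu_\La(e^{\eta|D|/2}\mid n)\le e^{\eta|\partial\La|}$.

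Regard $\sigma_B$ and $D$ as functions of the heights in $\La$. As a law for these heights, $\mu_\La(\cdot\mid\olp)$ has density at most $e^{2b(\La,\olp)}$ with respect to $\mu_\La(\cdot\mid n)$, by \eqref{bc}. Jensen's inequality then gives
\[
\mu_\La\big(|D|\bigm|\olp\big)\le2|\partial\La|+4b(\La,\olp)/\eta.
\]
The density depends only on the heights in $B$, which are determined by $\sigma_B$. So under $\mu_\La(\cdot\mid\olp)$, given $\sigma_B$, the heights in the full set $\La\setminus D$ still have law $\mu_{\La\setminus D}(\cdot\mid n)$. By \eqref{cauchy}, the conditional expectation of $f_x$ is within $|F|/r$ of $\mu_n(f)$ whenever $x+F$ is at distance more than $r$ from $D\cup\La^c$. Since $D\supset B$, this excludes at most $C|D|$ sites $x\in\La$, where $C$ depends only on $F$ and $r$. Therefore
\begin{equation}\label{average}
\frac1{|\La|}\sum_{x\in\La}\big|\mu_\La(f_x\mid\olp)-\mu_n(f)\big|
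\le\frac{|F|}r+8C\,\frac{|\partial\La|+b(\La,\olp)/\eta}{|\La|}.
\end{equation}
For uniformly bounded $\olp$, the ratio $b(\La,\olp)/|\partial\La|$ is bounded. Letting $\La\to\infty$ and then $r\to\infty$ proves \eqref{unique}.

If $\nu$ is a translation invariant Gibbs state with finite mean height, the $\nu$-expectation of $b(\La,\olp)/|\partial\La|$ is bounded as well. Integrating \eqref{average} with respect to $\nu(d\olp)$ gives $\nu(f)=\mu_n(f)$, as stated in Remark 1.
\end{proof}

\begin{proof}[Proof of (3)]
With $\mu_n$-probability $1-O(t^2)$, the four neighbors of $x$ are at height $n$. Given this event, $\phi_x=0$ has probability at least $t^{2n}/\sum_{j\in\ZZ}t^{2|j|}$, because $u>0$. Hence $\mu_n(\phi_x=0)\ge t^{2n}(1-O(t^2))$.

It remains to identify this probability with $\rho_0$. The FKG inequality \cite{FKG} says that decreasing events are positively correlated under any probability $\mu$ on a finite distributive lattice such that $\mu(\phi\vee\phi')\mu(\phi\wedge\phi')\ge\mu(\phi)\mu(\phi')$. Our measures satisfy this condition because $|\cdot|$ is convex, and the inequality extends to them by truncating the heights. For $\La\subset\La'$, the measure $\mu_\La(\cdot\mid0)$ is $\mu_{\La'}(\cdot\mid0)$ conditioned on the decreasing event that $\phi=0$ on $\La'\setminus\La$. So $\mu_\La(\phi_x=0\mid0)$ decreases as $\La$ grows. By translation invariance its limit $\rho_0$ does not depend on $x$, and is approached uniformly as the distance from $x$ to $\La^c$ tends to infinity. The averages over $x\in\La$ thus converge to $\rho_0$, and \eqref{unique} gives $\rho_0=\mu_n(\phi_x=0)$.
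\end{proof}

\begin{thebibliography}{99}

\bibitem{ADM} K.S. Alexander, F. Dunlop and S. Miracle-Sol\'e, Layering and wetting transitions for an SOS interface, \emph{J. Stat. Phys.} {\bf 142} (2011), 524--576; arXiv:0908.0321.

\bibitem{Be} J. van den Berg, A uniqueness condition for Gibbs measures, with application to the 2-dimensional Ising antiferromagnet, \emph{Comm. Math. Phys.} {\bf 152} (1993), 161--166.

\bibitem{BI} C. Borgs and J.Z. Imbrie, A unified approach to phase diagrams in field theory and statistical mechanics, \emph{Comm. Math. Phys.} {\bf 123} (1989), 305--328.

\bibitem{CM} F. Cesi and F. Martinelli, On the layering transition of an SOS surface interacting with a wall. I. Equilibrium results, \emph{J. Stat. Phys.} {\bf 82} (1996), 823--913.

\bibitem{Ch} J.T. Chalker, The pinning of an interface by a planar defect, \emph{J. Phys. A} {\bf 15} (1982), L481--L485.

\bibitem{DM} E.I. Dinaburg and A.E. Mazel, Layering transition in SOS model with external magnetic field, \emph{J. Stat. Phys.} {\bf 74} (1994), 533--563.

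\bibitem{Do} R.L. Dobrushin, Estimates of semi-invariants for the Ising model at low temperatures, \emph{Amer. Math. Soc. Transl. Ser. 2} {\bf 177} (1996), 59--81.

\bibitem{FKG} C.M. Fortuin, P.W. Kasteleyn and J. Ginibre, Correlation inequalities on some partially ordered sets, \emph{Comm. Math. Phys.} {\bf 22} (1971), 89--103.

\bibitem{La1} H. Lacoin, Wetting and layering for Solid-on-Solid I: Identification of the wetting point and critical behavior, \emph{Comm. Math. Phys.} {\bf 362} (2018), 1007--1048; arXiv:1703.06162.

\bibitem{La2} H. Lacoin, Wetting and layering for Solid-on-Solid II: Layering transitions, Gibbs states, and regularity of the free energy, \emph{J. \'Ec. polytech. Math.} {\bf 7} (2020), 1--62; arXiv:1712.03736.

\bibitem{LM} J.L. Lebowitz and A.E. Mazel, A remark on the low-temperature behavior of the SOS interface in half-space, \emph{J. Stat. Phys.} {\bf 84} (1996), 379--397.

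\bibitem{Ot} S. Ott, Weak mixing and analyticity of the pressure in the Ising model, \emph{Comm. Math. Phys.} {\bf 377} (2020), 675--696; arXiv:1905.12928.

\bibitem{Va} H. Vanneuville, Exponential decay of the volume for Bernoulli percolation: a proof via stochastic comparison, arXiv:2304.12110.

\bibitem{Za} M. Zahradn\'\i k, An alternate version of Pirogov--Sinai theory, \emph{Comm. Math. Phys.} {\bf 93} (1984), 559--581.

\end{thebibliography}

\end{document}
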